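\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sub}{\triangleleft}

\title{Minimality of permutative lifts by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and J\"ager showed that the preimage of a minimal subshift under a permutative sliding block
code is minimal exactly when its return permutations act transitively. We give a short proof of this
theorem that relies on no other result about sliding block codes. It consists in counting how many
lifts of a word contain a prescribed block, and choosing a word for which this number is largest.
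The same count shows that minimal lifts inherit linear recurrence. As an application, we recover the
results of Kang and J\"ager on the lifts of the noble means, Tribonacci and period doubling subshifts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview}
Permutative sliding block codes go back to Hedlund \cite{Hed}. They are constant-to-one, so the
preimage $X$ of a subshift $Y$ under such a code is a finite extension of $Y$, called a
\emph{permutative lift}. Kang and J\"ager \cite{KJ} use these lifts as a source of strictly ergodic
extensions. Their main tool is a criterion \cite[Theorem 1.5]{KJ} that decides whether $X$ is minimal
by looking at the permutations induced by returns of words in $Y$. For skew products with a finite
group, a criterion of the same kind was found earlier by Berth\'e, Goulet-Ouellet, Nyberg-Brodda,
Perrin and Petersen \cite[Theorem 6.1]{BGNPP}.

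The difficult direction is that transitivity of the return permutations forces minimality, and the
existing proofs obtain it from a structural result. The proof in \cite{KJ} quotes Hedlund's theorem
that preimages of almost periodic points are almost periodic \cite[Theorem 12.4]{Hed}. It then splits
$X$ into finitely many minimal sets, separates these by words of a fixed length, and runs an induction
along a chain of returns. In \cite{BGNPP} there are two proofs. One uses the theory of bifix codes,
and the other a description of the minimal subsets by cobounding maps. Minimal subsets of finite group
extensions are also analysed in \cite{Bru}, by means of local essential values.

The purpose of this article is to show that no such preparation is needed. Fix a word $z$ of $X$, and
count the lifts of a word $w$ of $Y$ that contain $z$. This number is bounded and does not drop when
$w$ is extended. If $w$ maximises it, then the return permutations of $w$ preserve the set of lifts
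being counted. By transitivity, all lifts of $w$ contain $z$, and hence so do all points of $X$.

Two ingredients have precedents. Choosing a word that is extremal for a count of preimages is the
idea behind magic words in the theory of finite-to-one codes \cite[Section 9.1]{LM}. Passing from a
word to a return of it, so as to gain one state at a time, is how Pritykin shows that reversible
automata preserve uniform recurrence \cite[Theorem 5]{Pri}. What we add is a choice of count that
gives the minimality criterion directly.

\subsection{Presentation of the main results}
We follow the notation of \cite{KJ}. Let $\cA_\kappa=\{0,\ldots,\kappa-1\}$, and write $\cW(Y)$ for
the set of finite words occurring in a subshift $Y\subseteq\cA_\kappa^\Z$. A block code
$h:\cA_\kappa^\ell\to\cA_\kappa$ defines the \emph{sliding block code}
\[
  \eta_h:\cA_\kappa^\Z\to\cA_\kappa^\Z, \qquad \eta_h(x)_n \ = \ h\big(x_{[n,n+\ell-1]}\big).
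\]
Put $U=\cA_\kappa^{\ell-1}$. The code $h$ is \emph{permutative} if $a\mapsto h(ua)$ and
$a\mapsto h(au)$ are bijections of $\cA_\kappa$ for each $u\in U$.

A \emph{lift} of a finite word $w$ is a word $s$ of length $|w|+\ell-1$ with
$h(s_{[j,j+\ell-1]})=w_j$ for $0\le j<|w|$. If $h$ is permutative, then each $u\in U$ is the
beginning of exactly one lift $\xi^u(w)$ of $w$. The last $\ell-1$ letters of this lift are denoted by
$\Phi_w(u)$, and $\Phi_w$ is a permutation of $U$. These facts are proved in Section~\ref{s.lifts}.
The \emph{return permutations} of $w\in\cW(Y)$ are the elements of
\[
  \cR(w) \ = \ \{\Phi_{wv}\mid wvw\in\cW(Y)\}.
\]
A set of permutations is said to \emph{act transitively} if the group it generates does.

\begin{thm}[{\cite[Theorem 1.5]{KJ}}]\label{t.main}
Let $h:\cA_\kappa^\ell\to\cA_\kappa$ be permutative, let $Y\subseteq\cA_\kappa^\Z$ be a minimal
subshift, and put $X=\eta_h^{-1}(Y)$. The following conditions are equivalent.
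\begin{itemize}
\item[(i)] $X$ is minimal.
\item[(ii)] $\cR(w)$ acts transitively on $U$ for each $w\in\cW(Y)$.
\item[(iii)] There are words $w^{(n)}\in\cW(Y)$ with $|w^{(n)}|\to\infty$ such that each
  $\cR(w^{(n)})$ acts transitively on $U$.
\item[(iv)] There are words $w^{(n)}\in\cW(Y)$ with $|w^{(n)}|\to\infty$, each a prefix of the next,
  such that $\bigcup_{k\ge n}\cR(w^{(k)})$ acts transitively on $U$ for every $n$.
\end{itemize}
\end{thm}

The complete proof is contained in Sections~\ref{s.lifts} and~\ref{s.count}. The rest of the article
concerns consequences. First, keeping track of word lengths in the count gives the following.

\begin{thm}\label{t.lr}
In the setting of Theorem~\ref{t.main}, assume that $Y$ is linearly recurrent with constant $L$ and
that $X$ is minimal. Then $X$ is linearly recurrent with constant
$L(L+1)^{\kappa^{\ell-1}-1}+\ell-1$. In particular, $X$ is strictly ergodic.
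\end{thm}

In \cite{KJ}, linear recurrence of the lift is shown for the noble means substitutions, and the case
of general primitive substitutions is left to later work. Preservation of linear recurrence is known
in the closely related settings of finite group extensions \cite{Bru} and permutation automata
\cite{BGKPV}. We include Theorem~\ref{t.lr} because it needs only a few more lines.

Second, consider the permutative codes
\[
  h_{\kappa,\ell}(x_0\ldots x_{\ell-1}) \ = \ x_{\ell-1}-x_0 \bmod \kappa \qquad (\kappa,\ell\ge2),
\]
and write $\eta_{\kappa,\ell}$ for the associated sliding block codes. We apply them to the subshifts
generated by the substitutions
\[
\begin{array}{ll}
  0\mapsto 0^p1,\quad 1\mapsto 0 & \text{(noble means, $p\ge1$)},\\
  0\mapsto 01,\quad 1\mapsto 02,\quad 2\mapsto 0 \qquad & \text{(Tribonacci, where $\kappa\ge3$)},\\
  0\mapsto 11,\quad 1\mapsto 10 & \text{(period doubling)}.
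\end{array}
\]

\begin{thm}[{\cite[Theorems 1.6 and 1.7, Section 4.3]{KJ}}]\label{t.examples}
Let $X=\eta_{\kappa,\ell}^{-1}(Y)$.
\begin{itemize}
\item[(a)] If $Y$ is a noble means subshift or the Tribonacci subshift, then $X$ is strictly ergodic.
\item[(b)] Let $Y$ be the period doubling subshift. If $\ell$ is even, or if $\ell=3$ and $\kappa$ is
  odd, then $X$ is strictly ergodic. Otherwise $X$ is not minimal.
\end{itemize}
\end{thm}

Section~\ref{s.prelim} collects standard facts about subshifts, and Section~\ref{s.lifts} describes
the lifts of finite words. Section~\ref{s.min} contains the proof of Theorem~\ref{t.main} and the
statements on minimality in Theorem~\ref{t.examples}. Unique ergodicity is the subject of
Section~\ref{s.ue}. We do not revisit the frequency criterion or the Toeplitz constructions
of \cite{KJ}.

\section{Preliminaries}\label{s.prelim}

\subsection{Shift spaces and minimality}
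Subshifts are non-empty, closed and shift-invariant. We write $w\sub v$ if the finite word $w$ occurs
in the word or sequence $v$. A subshift $Z$ is minimal if and only if every word of $\cW(Z)$ occurs in
every point of $Z$. In that case, by compactness, every word of $\cW(Z)$ occurs in all sufficiently
long words of $\cW(Z)$. In particular, for $s,s'\in\cW(Z)$ there is a word $t$ with $sts'\in\cW(Z)$.

\subsection{Linear recurrence and substitutions}
This subsection is not needed for Theorem~\ref{t.main}. A subshift $Z$ is \emph{linearly recurrent}
with constant $L\in\N$ if $w\sub v$ for all $w,v\in\cW(Z)$ with $|v|\ge L|w|$. Every linearly
recurrent subshift is \emph{strictly ergodic}, that is, minimal and uniquely ergodic \cite{Dur}.

A substitution $\Gamma$ on $\cA_d$, $d\ge2$, is \emph{primitive} if for some $n$ each word
$\Gamma^n(a)$ contains all letters. The subshift generated by $\Gamma$ is then the one whose words are
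the subwords of the $\Gamma^n(a)$, and it is linearly recurrent \cite[Proposition 25]{DHS}. The
substitutions in Theorem~\ref{t.examples} are primitive.

\section{Permutative block codes: lifts of finite words}\label{s.lifts}

From now on, $h$ is permutative, $Y$ is a minimal subshift and $X=\eta_h^{-1}(Y)$.

\begin{lem}\label{l.ext}
\begin{itemize}
\item[(a)] If $w$ occurs in $w'$ at position $j$, then $s\mapsto s_{[j,\,j+|w|+\ell-2]}$ is a
  bijection from the lifts of $w'$ to the lifts of $w$.
\item[(b)] The words in $\cW(X)$ of length at least $\ell-1$ are exactly the lifts of the words in
  $\cW(Y)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a$ be a letter. By permutativity, a lift of $w$ has exactly one extension to the right that is a
lift of $wa$, and exactly one extension to the left that is a lift of $aw$. Adding letters one at a
time gives (a). If $w\sub y\in Y$, then continuing indefinitely in both directions extends any lift of
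$w$ to a point of $\eta_h^{-1}(y)$. This is one inclusion in (b), and the other holds by the
definition of $X$.
\end{proof}

The lifts of the empty word are the elements of $U$. Apply (a) to the empty word at either end of a
word $w$. It follows that taking the first $\ell-1$ letters and taking the last $\ell-1$ letters are
both bijections from the lifts of $w$ to $U$. So $\xi^u(w)$ is well defined and $\Phi_w$ is a
permutation. A lift of $vw$ consists of a lift of $v$ and a lift of $w$ that overlap in $\ell-1$
letters. Hence
\begin{equation}\label{e.concat}
  \xi^u(vw) \text{ begins with } \xi^u(v) \text{ and ends with } \xi^{\Phi_v(u)}(w),
\end{equation}
and in particular $\Phi_{vw}=\Phi_w\circ\Phi_v$.

\section{Minimality of permutative lifts}\label{s.min}

\subsection{Minimality via counting}\label{s.count}
Given $z\in\cW(X)$, define
\[
  B_z(w) \ = \ \{u\in U\mid z\sub \xi^u(w)\} \qquad\text{and}\qquad b_z(w) \ = \ \#B_z(w).
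\]
Thus $b_z(w)$ is the number of lifts of $w$ that contain $z$.

\begin{lem}\label{l.count}
\begin{itemize}
\item[(a)] If $w\sub w'$, then $b_z(w)\le b_z(w')$.
\item[(b)] If $rw$ begins with $w$ and $b_z(rw)=b_z(w)$, then $\Phi_r$ preserves $B_z(w)$.
\end{itemize}
\end{lem}

\begin{proof}
Distinct lifts of $w$ extend to distinct lifts of $w'$ by Lemma~\ref{l.ext}(a), which gives (a). In
(b), the lift $\xi^u(rw)$ begins with $\xi^u(w)$ and ends with $\xi^{\Phi_r(u)}(w)$, by
\eqref{e.concat}. So $B_z(rw)$ contains both $B_z(w)$ and $\Phi_r^{-1}(B_z(w))$. The three sets have
the same size and are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(iii)$\Rightarrow$(i). Fix $z\in\cW(X)$ and choose $w\in\cW(Y)$ with $b_z(w)$ maximal. Then
$b_z(w)>0$ by Lemma~\ref{l.ext}(b). For large $n$ we have $w\sub w^{(n)}$, so by
Lemma~\ref{l.count}(a) we may take $w=w^{(n)}$. If $wvw\in\cW(Y)$, then $b_z(wvw)=b_z(w)$ by
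maximality, and so $\Phi_{wv}$ preserves $B_z(w)$ by Lemma~\ref{l.count}(b). As $\cR(w)$ acts
transitively, $B_z(w)=U$. In other words, every lift of $w$ contains $z$. Each $x\in X$ contains a
lift of $w$, because $w\sub\eta_h(x)$. Hence $z\sub x$, and $X$ is minimal.

\smallskip
(i)$\Rightarrow$(ii). Let $w\in\cW(Y)$ and $u,u'\in U$. By Lemma~\ref{l.ext}(b) and minimality,
$\cW(X)$ contains a word $\xi^u(w)\,t\,\xi^{u'}(w)$. It is a lift of a word of the form
$wvw\in\cW(Y)$, and \eqref{e.concat} gives $\Phi_{wv}(u)=u'$.

\smallskip
(ii)$\Rightarrow$(iv). Take $w^{(n)}=y_{[0,n]}$ for any $y\in Y$.

\smallskip
(iv)$\Rightarrow$(iii). If $w$ is a prefix of $w'$, then $\cR(w')\subseteq\cR(w)$ by definition. So
the union in (iv) equals $\cR(w^{(n)})$.
\end{proof}

\begin{remark}\label{r.returns}
The variants of the theorem in \cite[Remark 1.4]{KJ} follow as well. Let $w\in\cW(Y)$ be non-empty.
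Call $r$ a \emph{return word} of $w$ if $rw\in\cW(Y)$ begins with $w$, and a \emph{first return word}
if in addition $w$ occurs exactly twice in $rw$. The permutations $\Phi_r$ generate the group
$\langle\cR(w)\rangle$, whether $r$ ranges over all return words or only over the first return words.

Indeed, cutting at the successive occurrences of $w$ writes every return word as a product of first
return words. This applies in particular to $wv$ when $wvw\in\cW(Y)$. Conversely, for a return word
$r$ there is $v$ with $rwvw\in\cW(Y)$, and then
$\Phi_r=\Phi_{wv}^{-1}\circ\Phi_{rwv}\in\langle\cR(w)\rangle$.
\end{remark}

\begin{remark}
The count also reproves the theorem of Hedlund used in \cite{KJ}: every $x\in X$ is almost periodic,
whether or not $X$ is minimal. Let $z\sub x$, and choose $n$ so that $b_z$ attains its maximum over
$\cW(Y)$ at every word of length $n$ in $\cW(Y)$. Let $s$ be a subword of $x$ of length $n+\ell-1$,
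and enlarge it to a subword $s'$ of $x$ that contains $z$. These are lifts of words $w\sub w'$ with
$b_z(w)=b_z(w')$. So the bijection of Lemma~\ref{l.ext}(a) matches the lifts of $w'$ containing $z$
with the lifts of $w$ containing $z$. Hence $z\sub s$.
\end{remark}

\subsection{The codes $h_{\kappa,\ell}$}
Let $h=h_{\kappa,\ell}$ and $m=\ell-1$. We identify $U$ with $(\Z/\kappa\Z)^m$ and index the standard
basis vectors $e_0,\ldots,e_{m-1}$ modulo $m$. For a letter $a$, we have
\begin{equation}\label{e.letter}
  \Phi_a(u_0,\ldots,u_{m-1}) \ = \ (u_1,\ldots,u_{m-1},u_0+a).
\end{equation}
Hence $\Phi_w$ is an affine map whose linear part sends $e_j$ to $e_{j-|w|}$.

\begin{lem}\label{l.transl}
For any word $w$, the group $\langle\Phi_{w0},\Phi_{w1}\rangle$ contains the translation by $e_{m-1}$.
If $|w|+1$ is coprime to $m$, then this group is transitive.
\end{lem}

\begin{proof}
By \eqref{e.letter}, $\Phi_{w1}\circ\Phi_{w0}^{-1}=\Phi_1\circ\Phi_0^{-1}$ is the translation by
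$e_{m-1}$. Conjugating it by $\Phi_{w0}^j$ gives the translation by $e_{m-1-j(|w|+1)}$. In the coprime
case, every basis vector arises in this way.
\end{proof}

\subsection{Lifts of substitution subshifts}\label{s.subst}
We keep $h=h_{\kappa,\ell}$. Let $\Gamma$ be one of the substitutions in Theorem~\ref{t.examples}, let
$Y$ be its subshift, and let $H_n$ be the group generated by the permutations $\Phi_{\Gamma^n(a)}$,
where $a$ ranges over the alphabet of $\Gamma$.

\begin{lem}\label{l.subst}
If $H_n$ is transitive for all $n\ge1$, then $X$ is minimal.
\end{lem}

\begin{proof}
For each of our substitutions, all words $\Gamma(a)$ begin with the same letter $c$. So all words
$\Gamma^n(a)$ begin with $w^{(n)}=\Gamma^{n-1}(c)$. Given $a$, choose a letter $a'$ with
$aa'\in\cW(Y)$. Then $\Gamma^n(a)\Gamma^n(a')\in\cW(Y)$, which shows that
$\Phi_{\Gamma^n(a)}\in\cR(w^{(n)})$. Thus condition (iii) of Theorem~\ref{t.main} holds.
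\end{proof}

\subsubsection{Noble means and Tribonacci}
These substitutions are invertible, so the groups $H_n$ do not depend on $n$ (compare the treatment of
invertible substitutions in \cite{BGNPP}). Explicitly, for the noble means substitutions,
\[
  \Gamma^{n+1}(1)=\Gamma^n(0), \qquad \Gamma^{n+1}(0)=\Gamma^n(0)^p\,\Gamma^n(1),
\]
and for the Tribonacci substitution,
\[
  \Gamma^{n+1}(2)=\Gamma^n(0), \qquad \Gamma^{n+1}(0)=\Gamma^n(0)\Gamma^n(1), \qquad
  \Gamma^{n+1}(1)=\Gamma^n(0)\Gamma^n(2).
\]
In both cases, the generators of $H_n$ and of $H_{n+1}$ can be expressed through each other. So
$H_n=H_0\supseteq\langle\Phi_0,\Phi_1\rangle$. This group is transitive by Lemma~\ref{l.transl}
applied to the empty word, and $X$ is minimal by Lemma~\ref{l.subst}.

\subsubsection{Period doubling}
By induction, $\Gamma^n(0)$ and $\Gamma^n(1)$ are, in some order, of the form $w0$ and $w1$ with
$|w|+1=2^n$. If $\ell$ is even, then $2^n$ is coprime to $m$, and $X$ is minimal by
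Lemmas~\ref{l.transl} and~\ref{l.subst}.

Now let $\ell$ be odd, say $m=2k$. By \eqref{e.letter}, both $\Phi_{10}$ and $\Phi_{11}$ act on the
even coordinates $(u_0,u_2,\ldots,u_{m-2})\in(\Z/\kappa\Z)^k$ as the map
\[
  f(t_0,\ldots,t_{k-1}) \ = \ (t_1,\ldots,t_{k-1},t_0+1).
\]
Since $f^k$ adds $1$ to every coordinate, $f^{k\kappa}$ is the identity.

Suppose that $k=1$ and $\kappa$ is odd, and let $n\ge1$. The word $\Gamma^n(1)$ consists of $2^{n-1}$
blocks $10$ or $11$, so $\Phi_{\Gamma^n(1)}$ adds the unit $2^{n-1}$ to $u_0$. By
Lemma~\ref{l.transl}, $H_n$ also contains the translation by $e_1$. Hence $H_n$ is transitive and $X$
is minimal.

In the remaining cases, take $w=1011$. Every word of $\cW(Y)$ occurs in a concatenation of the blocks
$\Gamma^2(1)=1011$ and $\Gamma^2(0)=1010$. In such a concatenation, $w$ can only start at the
beginning of a block. So if $wvw\in\cW(Y)$, then $wv$ is a concatenation of these blocks, and
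$\Phi_{wv}$ acts on the even coordinates as a power of $f^2$. An orbit of $f^2$ has at most $k\kappa$
points, and at most $k\kappa/2$ points if $\kappa$ is even. Moreover $k\kappa\le\kappa^k$, and the
inequality is strict if $k\ge2$ and $\kappa$ is odd. So if $\kappa$ is even or $k\ge2$, then $f^2$ is
not transitive on $(\Z/\kappa\Z)^k$. Therefore $\cR(w)$ does not act transitively on $U$, and $X$ is
not minimal by Theorem~\ref{t.main}.

\begin{remark}
For $(\kappa,\ell)=(2,5)$ the map $f$ itself is transitive, so it is necessary to pass to $f^2$. In
this case the two periodic sequences that are compared in \cite[Section 4.3.3]{KJ} are shifts of each
other. The argument above confirms the statement of \cite{KJ} for these parameters too.
\end{remark}

\section{Unique ergodicity}\label{s.ue}

We return to an arbitrary permutative code $h$. Instead of choosing a word that maximises $b_z$, we
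now reach one in a bounded number of steps, in the manner of \cite{Pri}.

\begin{proof}[Proof of Theorem~\ref{t.lr}]
Let $N=\kappa^{\ell-1}$ and let $z\in\cW(X)$ be non-empty. Extending $z$ by $\ell-1$ letters within
$\cW(X)$ gives a lift of a word $w\in\cW(Y)$ with $|w|=|z|$ and $b_z(w)\ge1$.

Suppose that $b_z(w)<N$. By Theorem~\ref{t.main} and Remark~\ref{r.returns}, there is a first return
word $r$ of $w$ such that $\Phi_r$ does not preserve $B_z(w)$. Then $b_z(rw)>b_z(w)$ by
Lemma~\ref{l.count}. Deleting the first and the last letter of $rw$ leaves a word of $\cW(Y)$ that
does not contain $w$. Hence $|rw|\le L|w|+1\le(L+1)|w|$.

Replace $w$ by $rw$ and repeat. After at most $N-1$ steps we obtain $w'\in\cW(Y)$ with $b_z(w')=N$ and
$|w'|\le(L+1)^{N-1}|z|$. Every word in $\cW(X)$ of length at least $L|w'|+\ell-1$ is a lift of a word
that contains $w'$. It therefore contains a lift of $w'$, and hence $z$. Since
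$L|w'|+\ell-1\le\big(L(L+1)^{N-1}+\ell-1\big)|z|$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.examples}]
In Section~\ref{s.subst} we determined which of the lifts are minimal. As primitive substitution
subshifts are linearly recurrent, these lifts are strictly ergodic by Theorem~\ref{t.lr}.
\end{proof}

\medskip
\noindent\textbf{AI Declaration.}\quad This article was written by an AI system.

\end{document}
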